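# Shape Instability and Stability Window of Reaction-Diffusion Spots Held by Marangoni Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitary spots of a bistable surfactant on the surface of a deep fluid are constructed as exact solutions of the nonlocal convective reaction-diffusion equation. The construction applies to general bistable kinetics at a small Marangoni number $M$, and is uniform in the radius $l$ up to exponentially large values. The leading eigenvalues are computed, with error bounds, for all angular harmonics. As $M\to0$, a spot is nonlinearly stable when $\pi<Ml<9\pi$ and unstable outside this window, whatever the kinetics. Larger spots are deformed by the same flow that stops their radial growth, and noncircular stationary spots branch off at an explicit sequence of radii.

---

A chemical front on a liquid surface carries a step in surface tension, and therefore drives a flow that acts back on the front. Experiments and computations on this coupling are reviewed in Ref. [1]. On a deep layer the surface velocity is a singular integral of the concentration [2]. Exact and similarity solutions of the resulting transport equation are known in one surface dimension [3], but they describe the spreading or collapse of a surfactant rather than stationary domains of a bistable medium.

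Such domains were found by Pismen [4], who resolved the flow inside a thin front by matched asymptotic expansions. He predicted that inward flow arrests a circular spot of the state with the higher surface tension, at a radius exponentially large in $1/M$. The spot was argued to be stable because a larger spot draws a stronger inflow; a check by boundary perturbations is mentioned there but not presented. A sequel [5] reports a unique stabilized radius in a certain parameter range, and also treats conservative films. (I have had access only to its abstract.) I know of no proof that these spots exist, and no determination of their spectrum in the full equation. Shape modes need attention, since they destabilize large domains in activator-inhibitor systems [6] and in dipolar layers [7].

In this Letter I prove that the spots exist, obtain the exact prefactor of their radius at a finite distance from the Maxwell point, and settle their stability. The radial argument of Ref. [4] is confirmed for large spots, but the exponentially large ones turn out to be unstable to changes of shape. Stable spots occupy a window of radii of order $1/M$, whose ends are in the ratio $9:1$.

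***Flow and concentration.*** I use the model and the units of Ref. [4]:

$$\theta_t=\tfrac12\nabla^2\theta-\nabla\cdot(\mathbf c\,\theta)+f(\theta),\qquad \mathbf c=-\tfrac M2\Lambda^{-1}\nabla\theta=-\tfrac M2\mathbf R(\theta-1).\tag{1}$$

Here $\Lambda=(-\nabla^2)^{1/2}$, the kernel of $\Lambda^{-1}$ is $1/(2\pi|\mathbf x|)$, and $\mathbf R=\nabla\Lambda^{-1}$ is the Riesz transform. Solutions are sought with $\theta-1\in H^2(\mathbb R^2)$. Polar coordinates are denoted by $r,\alpha$.

The source $f$ is a smooth function of $\theta$ and of a control parameter, with $f(0)=f(1)=0$ and $f'(0),f'(1)<0$. I take the chemical front speed $c_0$ as the control parameter. Precisely, for $c_0$ in a neighborhood of an interval $[0,c_*]$, $c_*>0$, there is assumed to be a front

$$\tfrac12\theta_0''+c_0\theta_0'+f(\theta_0;c_0)=0,\qquad \theta_0(-\infty)=0,\quad\theta_0(0)=\tfrac12,\quad\theta_0(\infty)=1,\tag{2}$$

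with $\varphi=\theta_0'>0$. Both limits are saddle points. Hence $\theta_0$ is smooth in $c_0$, and the functions $\varphi$, $\partial_{c_0}\theta_0$, $e^{c_0\xi}\varphi$ and $\varphi^\dagger=e^{2c_0\xi}\varphi$ decay exponentially in $\xi$, together with their derivatives. The operator $\mathcal L^0=\frac12\partial_\xi^2+c_0\partial_\xi+f'(\theta_0)$ annihilates $\varphi$, and its adjoint annihilates $\varphi^\dagger$. The cubic $f=\theta(1-\theta)(\theta-q)$ of Ref. [4] qualifies, with $c_0=q-\frac12$, $\theta_0=(1+e^{-\xi})^{-1}$ and any $c_*<\frac12$.

Define

$$B(\xi)=\int\ln|\xi-\zeta|\,\varphi(\zeta)\,d\zeta,\qquad J=\frac{\int\varphi^\dagger(B\theta_0)'d\xi}{\int\varphi^\dagger\varphi\,d\xi},\qquad \ell(c_0)=\frac{e^{2+J}}8,\tag{3}$$

$$S_m=\sum_{j=1}^{|m|}\frac1{2j-1},\qquad y_m=\frac{m^2-1}{S_m-1}\quad(|m|\ne1).$$

Thus $S_0=0$, $y_0=1$, $y_2=9$ and $y_3=15$. For $m\ge2$, $y_m$ is the mean of $(2j-1)^2$ over $2\le j\le m$ with weights $1/(2j-1)$, so it increases strictly with $m$.

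The following statements will be proved for all $M>0$ and $l>1$ such that

$$\varepsilon\equiv M+l^{-1}\le\varepsilon_0,\qquad s\equiv\frac M{2\pi}\ln l\le c_*.\tag{4}$$

The positive constants $\varepsilon_0,\gamma,C$, and those implied by $O(\cdot)$, depend only on $f$ and $c_*$.

**(i) Existence.** There are a value of $c_0$ and a positive radial stationary solution $\theta=\theta_0(r-l)+O(\varepsilon)$ of Eq. (1), both continuous in $l$, with

$$c_0=\frac1{2l}+\frac M{2\pi}\ln\frac l{\ell(c_0)}+O\!\left(\varepsilon^2+\frac{M\ln l}l\right).\tag{5}$$

**(ii) Spectrum.** In the half-plane $\operatorname{Re}\lambda>-\gamma$, the spectrum of this spot consists of at most one eigenvalue $\lambda_m$ from each harmonic $e^{im\alpha}$ with $|m|\le l$. This eigenvalue is real, is algebraically simple within its harmonic, and satisfies

$$\lambda_m=\omega_m+O\big(\varepsilon k^2+Mk(\varepsilon+\sqrt k)\big),\qquad \omega_m=\frac{M(S_m-1)}{2\pi l}-\frac{m^2-1}{2l^2},\tag{6}$$

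where $k=\max(|m|,1)/l$. It is present whenever $\omega_m\ge-\gamma/2$, and $\lambda_{\pm1}=0$.

**(iii) Stability.** Let $y=Ml/\pi$. If $1+C\sqrt\varepsilon\le y\le9-C\sqrt\varepsilon$, every solution starting sufficiently close to the spot in $H^2$ stays close and converges exponentially to a translate of it. If $y\le1-C\sqrt\varepsilon$ or $y\ge9+C\sqrt\varepsilon$, the spot is nonlinearly unstable, even modulo translations.

**(iv) Noncircular spots.** For each fixed $m\ge2$ and all sufficiently small $M$, noncircular stationary spots with $m$-fold symmetry branch off the circular ones at $y=y_m+O(\sqrt M)$. The constants in this statement also depend on $m$.

***The front region.*** Let $\xi=r-l$. Let $\chi$ be a fixed smooth function of $r/l$, equal to 0 for $r\le l/4$ and to 1 for $r\ge l/2$. The approximate spot is $\Theta=\chi\,\theta_0(\xi)$. During the construction, $\theta_0,\varphi,\varphi^\dagger$ and $\mathcal L^0$ are taken at $c_0=s$.

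Set $T=\ln(r/l)$ and write $\Lambda^{-1}(p(r)e^{im\alpha})=\Phi_m(r)e^{im\alpha}$. In polar coordinates the integral is a convolution in $T$:

$$r^{1/2}\Phi_m=G_m*(r^{3/2}p),\qquad G_m(T)=\frac1{2\pi}\int_0^{2\pi}\frac{\cos m\alpha\,d\alpha}{\sqrt{2\cosh T-2\cos\alpha}}.\tag{7}$$

The components of $\nabla\Theta$ belong to the first harmonic, so $\Theta$ induces the radial velocity

$$c_\Theta(r)=-\frac M2\int(\rho/r)^{1/2}\,G_1\!\left(\ln\frac r\rho\right)\Theta'(\rho)\,d\rho .$$

The elliptic integral $G_1$ is $O(e^{-3|T|/2})$ at infinity, and $\pi G_1=\ln(8/|T|)-2+O(T^2\ln|T|)$ near zero. With $x=(r-\rho)/\rho$, the kernel in the last formula is therefore $O(1+\ln_+|x|^{-1})$. For all $x>-1$ it differs from $\pi^{-1}[\ln(8/|x|)-2]$ by $O(|x|+|x|\ln_+|x|^{-1})$. Integration against the exponentially localized $\Theta'$ gives

$$|c_\Theta|\le CM\ln l,\qquad c_\Theta=-\frac M{2\pi}\left[\ln\frac{8l}{e^2}-B(\xi)\right]+O\!\left(\frac{M\ln l}l(1+|\xi|)\right).\tag{8}$$

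This is the inner velocity of Ref. [4], supplied with an error bound. In particular, $c_\Theta=-s+O(M(1+|\xi|))$.

We need norms in which all constants are independent of $l$. For a large number $A$, fixed below, put

$$\tilde r=\min(\max(r,A),2l),\qquad w=s\max(-A,\min(\xi,A)),$$

$$d\nu=\frac{d^2\mathbf x}{2\pi\tilde r},\qquad\langle u,v\rangle=\int u\bar v\,e^{2w}d\nu .$$

The factor $e^{2w}$ is a truncated version of the usual weight for traveling fronts [8]. Denote the norm by $\|\cdot\|$, and the corresponding Sobolev norms with $j$ derivatives by $\|\cdot\|_j$. At fixed $l$ they are equivalent to the ordinary ones. Uniformly in $l$,

$$\|\mathbf Rv\|_j\le C\|v\|_j,\qquad\text{and}\qquad \sup|v|\le C\|v\|_2\ \text{ if $|v|$ is radial}.\tag{9}$$

The second bound is the one-dimensional Sobolev inequality for $r\ge A$, and the two-dimensional one for $r\le A$.

The first bound follows from the theorem [9] that Riesz transforms are bounded in a weighted $L^2$, with a bound depending only on the supremum over discs of the mean of the weight times the mean of its reciprocal. The factor $e^{2w}$ is bounded above and below. On a disc whose distance from the origin exceeds its radius, $\tilde r$ varies by a bounded factor. Any other disc lies in a disc $r<r_1$ of comparable area, where the means of $\tilde r$ and $1/\tilde r$ are at most $\tilde r(r_1)$ and $2/\tilde r(r_1)$. The supremum is therefore bounded independently of $l$.

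Since $\Lambda=-\mathbf R\cdot\nabla$ and $\partial_i\partial_j=-R_iR_j\nabla^2$, Eq. (9) also bounds $\Lambda v$ by $\nabla v$, and all second derivatives by the Laplacian.

Now let $\theta$ and $p$ be real radial functions with

$$\|\theta-\Theta\|_3+\|p-\Theta'\|+|c_0-s|\le\delta .$$

By Eq. (9), $\theta$ and $\nabla\theta$ are bounded, $\|\nabla\mathbf c\|_2+\sup|\nabla\mathbf c|\le CM$, and the radial velocity satisfies $|c-c_\Theta|\le CM\delta$. The linearization of Eq. (1) at $\theta$ is

$$\mathcal Lv=\tfrac12\nabla^2v-\nabla\cdot(\mathbf cv)+f'(\theta)v+\tfrac M2(\nabla\theta\cdot\mathbf Rv-\theta\Lambda v).\tag{10}$$

It preserves each harmonic, and $|\langle\mathcal Lu,v\rangle|\le C\|u\|_1\|v\|_1$.

I claim that $A$ and $\gamma$ can be fixed so that, for small $\varepsilon$ and $\delta$, every $v\in H^1$ in the $m$th harmonic obeys

$$-\operatorname{Re}\langle\mathcal Lv,v\rangle\ge4\gamma\|v\|_1^2\qquad\text{if }\ v\perp pe^{im\alpha}\ \text{ or }\ |m|\ge l.\tag{11}$$

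To prove this, put $z=e^wv$. Let $o(1)$ denote quantities made arbitrarily small by taking first $A$ large and then $\varepsilon,\delta$ small. The last term of Eq. (10) has norm $O(M)\|v\|_1$. Integrate the other terms by parts. Derivatives falling on $\tilde r$ give a factor at most $1/A$, and $\sup|c|$ has a bound independent of $A$. Derivatives falling on $w$ give the potential $-\frac12w'^2-cw'$, which equals $s^2/2+o(1)$ for $|\xi|<A$ and vanishes elsewhere. Hence

$$-\operatorname{Re}\langle\mathcal Lv,v\rangle=\int\left(\tfrac12|\nabla z|^2+W|z|^2\right)d\nu+o(1)\|v\|_1^2,\qquad W=-f'(\theta_0)+\tfrac12s^2\,\mathbf 1_{|\xi|<A}.$$

Take a radial partition $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|\xi|\le A/2$, $\chi_1=0$ for $|\xi|\ge A$, and gradients $O(1/A)$. Up to $o(1)\|v\|^2$, the integral is the sum of the same integrals for $\chi_1z$ and $\chi_2z$. On the support of $\chi_2$, $W$ is bounded below by a positive constant.

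On the support of $\chi_1$ we have $d\nu=dr\,d\alpha/2\pi$. The integral for $\chi_1z$ is thus the quadratic form of $H+m^2/2r^2$, where

$$H=-\tfrac12\partial_\xi^2-f'(\theta_0)+\tfrac12s^2=-e^{s\xi}\mathcal L^0e^{-s\xi}.$$

This Schrödinger operator on the line has the positive null function $\psi=e^{s\xi}\varphi$, and its essential spectrum is strictly positive. So $H\ge0$, with a gap on $\psi^\perp$ that is uniform in $s\in[0,c_*]$. If $v\perp pe^{im\alpha}$, the component of $\chi_1z$ along $\psi$ is $o(1)\|v\|$, because $e^wp-\chi_1\psi$ is $o(1)$ in $L^2(\nu)$. If $|m|\ge l$, then $m^2/2r^2\ge1/8$ on the support of $\chi_1$.

In both cases the whole integral is at least a positive multiple of $\|v\|^2$, with a factor independent of $A$. Since $W$ and $w'$ are bounded independently of $A$, the integral then controls $\|v\|_1^2$ as well. This proves Eq. (11).

***A stationary spot.*** By Eq. (2), the residual of $\Theta$ in Eq. (1) at $c_0=s$ is

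$$E=\left(\frac1{2r}-s-c_\Theta\right)\Theta'-\left(c_\Theta'+\frac{c_\Theta}r\right)\Theta,\tag{12}$$

up to terms exponentially small in $l$. The second bracket is the divergence of the velocity. Equations (8) and (9) therefore give $\|E\|_1\le C\varepsilon$.

Look for a solution in the form

$$c_0=s+\kappa,\qquad\theta=\Theta+\kappa\,\chi\,\partial_{c_0}\theta_0+u,\qquad u\ \text{radial},\quad u\perp\Theta'.$$

Differentiating Eq. (2) gives $\mathcal L^0\partial_{c_0}\theta_0+\partial_{c_0}f=-\varphi$. The linearization $\mathcal L_\Theta$ at $(\Theta,s)$ acts on the localized function $\chi\,\partial_{c_0}\theta_0$ as $\mathcal L^0$ does, up to $O(\varepsilon)$ in $\|\cdot\|_1$. The stationary equation thus reads

$$\mathcal L_\Theta u-\kappa\Theta'=-E-\mathcal N(u,\kappa),\tag{13}$$

where $\mathcal N$ collects a linear term $O(\varepsilon\kappa)$ and the terms of second and higher order. By Eq. (9), as a map from the ball $\|u\|_3+|\kappa|\le\delta$ to the norm $\|\cdot\|_1$, $\mathcal N$ has Lipschitz constant $O(\varepsilon+\delta)$.

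The left side of Eq. (13) has a uniformly bounded inverse. Indeed, for a given right side $F$, project the equation orthogonally to $\Theta'$. The Lax–Milgram theorem and Eq. (11) give a unique $u$, with $\|u\|_1\le C\|F\|$. The remaining component gives $\kappa$, with the same bound. By Eq. (9), $\|(\mathcal L_\Theta-\frac12\nabla^2)u\|_j\le C\|u\|_{j+1}$ for $j=0,1$. Using this twice yields $\|u\|_3+|\kappa|\le C\|F\|_1$.

The contraction principle now provides a solution of Eq. (13), unique in a ball of fixed radius, with

$$\|u\|_3+|\kappa|\le C\varepsilon .$$

It is continuous in $l$, because the data of the fixed-point problem are.

To find $\kappa$, multiply Eq. (13) by $\chi\varphi^\dagger$ and integrate over $r$. The term $\mathcal N$ contributes $O(\varepsilon^2)$. So does $\mathcal L_\Theta u$: the adjoint of $\mathcal L^0$ annihilates $\varphi^\dagger$, and $\mathcal L_\Theta-\mathcal L^0$ contributes $O(\varepsilon)\|u\|_1$. In $E$, the term $c_\Theta\Theta/r$ contributes $O(M\ln l/l)$. In the term $(c_\Theta\Theta)'$, integrate by parts and insert Eq. (8). The result is

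$$s+\kappa=\frac1{2l}+\frac M{2\pi}\left[\ln\frac{8l}{e^2}-J\right]+O\!\left(\varepsilon^2+\frac{M\ln l}l\right).$$

Evaluating $J$ at $c_0$ instead of $s$ changes the right side by $O(M\varepsilon)$, and Eq. (5) follows.

It remains to examine the interior of the spot. The solution satisfies

$$\tfrac12\nabla^2\theta-\mathbf c\cdot\nabla\theta-V\theta=0,\qquad V=\nabla\cdot\mathbf c-f(\theta)/\theta .$$

For $r\ge l-A$ it is positive, being uniformly close to $\Theta$. For $r\le l-A$ it is small, so $V$ exceeds a positive constant there. The maximum principle gives

$$0<\theta\le\frac{\cosh\beta r}{\cosh\beta(l-A)}\qquad(r\le l-A)$$

for a small fixed $\beta>0$. This completes the proof of (i).

The coefficients $\mathbf c,\nabla\mathbf c,V$ are bounded, and $\|\nabla V\|\le C$. Interior elliptic estimates therefore show that $\theta$ is exponentially small in $l$ on the disc $r\le l/2$, both in $C^1$ and in $H^3$. This will be used below.

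***Perturbations of the shape.*** The eigenvalues we seek can be exponentially small in $1/M$, far below the accuracy $O(\varepsilon)$ to which the spot is known. They can nevertheless be found by comparing each harmonic with the first one, where the eigenvalue is exactly zero.

Let $0\le m\le l$, $n=\max(m,1)$, $k=n/l$ and $p=(\chi\theta)'$. Negative $m$ follow by reflection. Denote by $\mathcal L_m$ and $\Lambda_m$ the radial operators in the $m$th harmonic. By translation invariance, $\mathcal L_1\theta'=0$, so $\mathcal L_1p$ is exponentially small in $l$. From Eq. (10),

$$(\mathcal L_m-\mathcal L_1)p=-\frac{m^2-1}{2r^2}\,p+\frac M2\,\theta'U-\frac M2\,\theta\,(\Lambda_m-\Lambda_1)p,\qquad U=\partial_r(\Phi_m-\Phi_1).\tag{14}$$

On $r\le l/2$ all terms are exponentially small, because $\|\mathbf R(pe^{im\alpha})\|$ and $\|\Lambda(pe^{im\alpha})\|$ are bounded. Such errors are absorbed in $\varepsilon k^2\ge l^{-3}$. We may therefore restrict attention to $r\ge l/2$.

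The Fourier transform of $G_m$ is known from the Mellin diagonalization of the Riesz potential [10]:

$$\hat G_m(\eta)=\frac1{b_m(\eta)},\qquad b_m(\eta)=2\left|\frac{\Gamma\!\left(\frac{m+i\eta}2+\frac34\right)}{\Gamma\!\left(\frac{m+i\eta}2+\frac14\right)}\right|^2 .$$

Stirling's formula gives $\Gamma(z+\frac34)/\Gamma(z+\frac14)=z^{1/2}[1+O(|z|^{-2})]$ for large $z$ with $\operatorname{Re}z\ge0$; the term in $1/z$ vanishes. Thus $b_m=\sqrt{m^2+\eta^2}+O(1/(n+|\eta|))$, and $b_m$ is comparable to $n+|\eta|$. With $d=G_m-G_1$, it follows that

$$|b_m-b_1|\le\frac{Cn^2}{n+|\eta|},\qquad|\hat d|\le\frac{Cn^2}{(n+|\eta|)^2(1+|\eta|)}.\tag{15}$$

Consequently $d$ is an even $C^1$ function, with

$$\|d\|_{H^2(dT)}\le Cn^{3/2},\qquad\sup(|d|+|d'|)\le Cn.\tag{16}$$

Its value at the origin follows from Eq. (7) and the identity $\sin^2mx/\sin x=\sum_{j=1}^m\sin(2j-1)x$:

$$d(0)=\frac1{2\pi}\int_0^{2\pi}\frac{\cos m\alpha-\cos\alpha}{2\sin(\alpha/2)}\,d\alpha=-\frac2\pi(S_m-1).\tag{17}$$

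Write $\chi\theta=\mathbf 1_{r>l}+h$. Then $h$ is supported in $r\ge l/4$, and $\int h^2dr\le C$. In the next two estimates $h$ may be cut off at large $r$; the bounds are uniform, and Eq. (9) allows the cutoff to be removed. With $\delta(T)$ the Dirac function,

$$r^{1/2}p=l^{-1/2}\delta(T)+(\partial_T+\tfrac12)(r^{-1/2}h),\qquad r^{3/2}p=l^{1/2}\delta(T)+(\partial_T-\tfrac12)(r^{1/2}h).\tag{18}$$

The $L^2(dT)$ norms of $r^{-1/2}h$ and $r^{1/2}h$ are $O(1/l)$ and $O(1)$, respectively.

Inverting Eq. (7) shows that $r^{3/2}\Lambda_mp$ is obtained from $r^{1/2}p$ by the Fourier multiplier $b_m$. Plancherel's theorem and Eqs. (15), (18) give

$$\left(\int r^2|(\Lambda_m-\Lambda_1)p|^2dr\right)^{1/2}\le C\left(\frac{n^{3/2}}{l^{1/2}}+\frac{n^2}l\right)\le Cl\,k^{3/2}.$$

On $r\ge l/2$ we have $r/\tilde r\le Cr^2/l^2$. The last term of Eq. (14) therefore has norm $O(Mk^{3/2})$.

For the middle term, Eqs. (7) and (18) give

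$$r^{3/2}U=l^{1/2}\left(d'-\tfrac12d\right)(T)+\left[(\partial_T-\tfrac12)^2d\right]*(r^{1/2}h).$$

By Eq. (16) and the Cauchy–Schwarz inequality, the convolution is $O(n^{3/2})$ pointwise. For the same reason, $d'-d/2$ differs from its value $(S_m-1)/\pi$ at the origin by $O(n^{3/2}|T|^{1/2})$. Hence, on $r\ge l/2$,

$$|U|\le Ck,\qquad\left|U-\frac{S_m-1}{\pi l}\right|\le Ck^{3/2}(1+|\xi|).$$

In this region $p=\theta'$ is the sum of the exponentially localized $\Theta'$ and a remainder of norm $O(\varepsilon)$. Apply the second bound to $\Theta'$ and the first to the remainder:

$$\left\|\theta'U-\frac{S_m-1}{\pi l}\,p\right\|\le C(k^{3/2}+\varepsilon k).$$

The same splitting lets us replace $r$ by $l$ in the first term of Eq. (14), with an error $O(\varepsilon k^2)$. Altogether, $P=pe^{im\alpha}$ satisfies

$$\mathcal LP=\omega_mP+e,\qquad\|e\|\le C\left[\varepsilon k^2+Mk(\varepsilon+\sqrt k)\right]\le C\varepsilon.\tag{19}$$

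We now pass from this approximate eigenfunction to the spectrum. Let $Q$ be the orthogonal projection on $P^\perp$ within the harmonic. By Eq. (11), $Z(\lambda)=(\lambda-Q\mathcal LQ)^{-1}$ exists on $P^\perp$ for $\operatorname{Re}\lambda>-3\gamma$. It is analytic there, and uniformly bounded from $\|\cdot\|$ to $\|\cdot\|_1$. Eliminating the component in $P^\perp$ shows that the spectrum in this half-plane consists, with multiplicities, of the zeros of

$$\mathcal D(\lambda)=\lambda-\omega_m-\frac{\langle e+\mathcal LZ(\lambda)Qe,\,P\rangle}{\|P\|^2}.$$

Since $\|P\|_1\le C$ and $\|P\|\ge1/C$, the last term is $O(\|e\|)$ uniformly in $\lambda$. If $\omega_m<-2\gamma$, there is no zero with $\operatorname{Re}\lambda>-\gamma$. Otherwise Rouché's theorem gives exactly one zero, which is simple and equals $\omega_m+O(\|e\|)$. It is real because $\mathcal L_m$ is a real operator. For $m=1$ it must be the translational eigenvalue 0.

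For the harmonics with $|m|\ge l$, Eq. (11) bounds the resolvent in $\operatorname{Re}\lambda>-\gamma$ uniformly in $m$, so they add no spectrum there. This proves (ii).

***The stability window.*** For $|m|\ne1$ we have $n^2\le\frac43|m^2-1|$. Together with $l^{-1/2}\le\sqrt\varepsilon$, this brings Eq. (6) to the form

$$\lambda_m=\frac{m^2-1}{2l^2}\left[\frac y{y_m}-1+O\big((1+y)\sqrt\varepsilon\big)\right],\tag{20}$$

uniformly in $m$. The radial eigenvalue is positive for $y\le1-C\sqrt\varepsilon$ and negative for $y\ge1+C\sqrt\varepsilon$. Since $y_m\ge9$ for $|m|\ge2$, all shape eigenvalues are negative for $y\le9-C\sqrt\varepsilon$. The elliptic one, $\lambda_2$, is positive for every $y\ge9+C\sqrt\varepsilon$.

The nonlinear statements follow from two standard theorems. They apply because $\mathcal L$, a lower-order perturbation of $\frac12\nabla^2$, generates an analytic semigroup on $H^1$ with domain $H^3$, while the nonlinear terms define a smooth map from $H^2$ to $H^1$.

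The first is the generalized principle of linearized stability [11]. It assumes a smooth manifold of equilibria whose tangent space is the kernel of the linearization, a semisimple zero eigenvalue, and the rest of the spectrum in the open left half-plane. It concludes that the equilibrium is stable and that nearby solutions converge exponentially to a point of the manifold. Inside the window, the two-parameter family of translates meets these conditions by (ii).

The second [12] applies when the spectrum in $\operatorname{Re}\lambda>0$ is nonempty and separated from the imaginary axis. It yields a nonstationary solution that tends to the equilibrium as $t\to-\infty$. Outside the window such a solution exists by (ii). It starts arbitrarily near the spot and reaches a fixed positive distance from the family of translates. This proves (iii).

To prove (iv), fix $m\ge2$ and restrict Eq. (1) to functions that are even and $2\pi/m$-periodic in $\alpha$. Let $l$ range over the interval $|y-y_m|\le C_m\sqrt M$, with $C_m$ large. Only the harmonics $0,m,2m,\dots$ are present. By Eq. (20) and the monotonicity of $y_m$, the only eigenvalue that can vanish is the simple eigenvalue $\lambda_m$, and it has opposite signs at the two ends of the interval.

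Add to the spot the corresponding eigenfunction with a small amplitude $a$, and a correction in the complementary spectral subspace. The implicit function theorem determines the correction, which is $O(a^2)$ and continuous in $l$. There remains the scalar equation $a\lambda_m(l)+O(a^2)=0$. For every small $a\ne0$ it has a root $l$ in the interval, by the intermediate value theorem. The resulting solution has a nonzero $m$th harmonic about its center of symmetry, so it is not circular. This proves (iv).

***Size of the spots.*** Fix $0<c_0<c_*$ and let $M\to0$. By Eq. (5) and continuity in $l$, there is a spot of radius

$$l=\ell(c_0)\,e^{2\pi c_0/M}\,[1+O(M)].\tag{21}$$

The exponent is that of Ref. [4]. The prefactor (3) is exact, and is not restricted to the vicinity of the Maxwell point.

For the cubic it has a closed form at $c_0=0$. The identities $6\varphi^2=\varphi-\varphi''$ and $\varphi\,(1-2\theta_0)=\varphi'$ give $J=\int\varphi B\,d\xi+2\int\varphi''B\,d\xi$. With $\hat\varphi=\pi\eta/\sinh\pi\eta$ and Euler's constant $\gamma_E$,

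$$\int\varphi B\,d\xi=-\gamma_E+\int_0^\infty\frac{\mathbf 1_{\eta<1}-\hat\varphi^2}\eta\,d\eta=\ln2\pi-\gamma_E-1,\qquad\int\varphi''B\,d\xi=\int_0^\infty\eta\,\hat\varphi^2d\eta=\frac{3\zeta(3)}{2\pi^2}.$$

Therefore

$$\ell(0)=\frac\pi4\exp\left[1-\gamma_E+\frac{3\zeta(3)}{\pi^2}\right]\approx1.727 .\tag{22}$$

This replaces the values 1.047 and 1.969 given in the preprint version of Ref. [4].

For the spots (21), $y\to\infty$ as $M\to0$. By Eq. (20) they are stable to radial perturbations, but the number of their unstable shape modes grows without bound. Stable spots occur only near the Maxwell point. At $y=O(1)$, Eq. (5) becomes

$$c_0=\frac M{2\pi}\left[\ln\frac\pi{M\ell(0)}+\ln y+\frac1y+o(1)\right].$$

The window $1<y<9$ thus corresponds to an interval of chemical speeds of asymptotic width $(M/2\pi)(\ln9-\frac89)\approx0.208\,M$, beginning at the minimum of this curve.

In dimensional terms $Ml=L\Delta\sigma/2\mu D$, where $L$ is the radius, $\Delta\sigma$ the difference of surface tensions, $\mu$ the viscosity and $D$ the surface diffusivity. The limiting stability condition is

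$$2\pi<\frac{L\,\Delta\sigma}{\mu D}<18\pi ,\tag{23}$$

and contains neither the rate nor the form of the reaction. Within these bounds weak Marangoni flow does hold the dynamically favored state in a stable circular spot. Above them it still balances radial growth, but it destroys the circular shape. The subsequent evolution, and the stability of the noncircular spots, are not determined here.

---

[1] R. Tiani, A. De Wit, and L. Rongy, Adv. Colloid Interface Sci. **255**, 76 (2018).

[2] A. Thess, D. Spirn, and B. Jüttner, Phys. Rev. Lett. **75**, 4614 (1995).

[3] T. Bickel, arXiv:1904.09199; D. G. Crowdy, SIAM J. Appl. Math. **81**, 2526 (2021); T. Bickel and F. Detcheverry, arXiv:2209.05176; S. W. McCue, J. C. Gentner, and M. C. Dallaston, arXiv:2611.40403.

[4] L. M. Pismen, Phys. Rev. Lett. **78**, 382 (1997). Comparisons refer to the preprint, arXiv:patt-sol/9608004.

[5] L. M. Pismen, "Solitary structures sustained by Marangoni flow," Math. Model. Nat. Phenom. **6**, 48 (2011).

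[6] T. Ohta, M. Mimura, and R. Kobayashi, Physica D **34**, 115 (1989); P. van Heijster and B. Sandstede, J. Nonlinear Sci. **21**, 705 (2011); E. Byrnes, P. Carter, A. Doelman, and L. Liu, arXiv:2208.13167.

[7] S. A. Langer, R. E. Goldstein, and D. P. Jackson, Phys. Rev. A **46**, 4894 (1992).

[8] D. H. Sattinger, Adv. Math. **22**, 312 (1976).

[9] R. R. Coifman and C. Fefferman, Studia Math. **51**, 241 (1974).

[10] D. Yafaev, J. Funct. Anal. **168**, 121 (1999).

[11] J. Prüss, G. Simonett, and R. Zacher, J. Differential Equations **246**, 3902 (2009), Theorem 2.1.

[12] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, Basel, 1995), Sec. 9.1.
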